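# Joint Universal Lossy Coding and Identification of Memoryless Sources: A Short Proof via Greedy Codebooks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Raginsky's theorem on joint fixed-rate universal lossy coding and identification of parametric i.i.d. sources. The theorem provides two-stage codes of block length $n$ with rate overhead $O(n^{-1}\log n)$, whose distortion redundancy and identification error are both $O(\sqrt{n^{-1}\log n})$. The deepest step of the existing proof is a rate of convergence in the source coding theorem, obtained from Csiszár's representation of the optimal test channel and random coding. That step is replaced here by one observation: if a codebook is not close to the distortion-rate function at rate $R$, then some additional codeword lowers its distortion by $2^{-nR}$. Together with Yatracos's estimator on a finite net, this proves the theorem from the bounded differences inequality and elementary properties of relative entropy. The argument covers every bounded distortion measure, and its bounds are uniform over the class of sources.

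**Keywords:** Bounded differences, greedy covering, minimum-distance estimation, two-stage codes, universal vector quantization.

## I. Introduction

Rissanen's work on universal lossless coding [1] showed that one can compress a parametric source and learn it at the same time. The encoder sends a coarse estimate of the parameter and then describes the data with a code designed for that estimate. Chou, Effros and Gray [2] carried this two-stage structure over to vector quantization. Their first stage, however, selects a good quantizer and need not reveal the distribution of the source.

Raginsky [3, Theorem 1] proved that both goals can be met in fixed-rate lossy coding as well. His code estimates the source from the previous block, names the estimate in a header of $O(\log n)$ bits, and quantizes the current block accordingly. The distortion comes within $O(\sqrt{n^{-1}\log n})$ of the Shannon distortion-rate function (DRF), and the header determines the source to the same order in variational distance. The proof has three ingredients:

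1. *Estimation.* The minimum-distance estimate of Devroye and Lugosi [4] is analyzed by Vapnik–Chervonenkis (VC) theory and then quantized.
2. *Mismatch.* The cost of using a code designed for a nearby source is bounded through a Wasserstein distance, following Gray, Neuhoff and Shields [5].
3. *Convergence to the DRF.* The best code of length $n$ for a known source is shown to be within $O(\sqrt{n^{-1}\log n})$ of the DRF. The argument, adapted from Linder, Lugosi and Zeger [6], combines random coding with Csiszár's results [7] on optimal test channels for general alphabets.

A variable-rate version for mixing sources appears in [8]. The closest later work that we know is by Silva and Derpich [9]. They used the skeleton estimate of Yatracos [10] in the first ingredient, which allowed them to treat totally bounded classes and to drop the VC hypothesis in the parametric case. We use the same estimate and claim no novelty for that step.

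Our contribution is an elementary replacement for the third ingredient. Take a codebook whose distortion is noticeably above the DRF, and pass the source block through a nearly optimal test channel. By concentration of measure, the channel output beats every word of the codebook with probability at least $1-1/n$. By the data processing inequality, an output drawn *independently* of the source still does so with probability at least $n2^{-nR}$. Hence some fixed word lowers the average distortion by $2^{-nR}$. If the distortion lies in $[0,1]$, this can happen at most $2^{nR}$ times.

The components of this argument are classical. Building a code one word at a time goes back to Feinstein [11], and the averaging step is that of greedy covering [12]. Raising a probability close to one by concentration before applying a weak-converse inequality is the idea of the blowing-up method of Ahlswede, Gács and Körner [13]. Concentration of the minimum distortion was used in an achievability proof by Wainwright and Martinian [14]. We have not seen these ideas combined as they are here, where they are applied to the gain from one additional codeword.

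Section II fixes notation, and Section III states and proves the theorem. Section IV compares the proof with earlier ones, Section V gives examples, and Section VI concludes. Appendix A records the standard inequalities that we use, Appendix B contains the greedy argument, and Appendix C proves the mismatch bound. No result of [3] is assumed.

## II. Preliminaries

Let $\{X_i\}$ be an i.i.d. source with values in a Borel set $\mathcal X\subseteq\mathbb R^d$, and let the reproduction alphabet $\widehat{\mathcal X}$ be a measurable space. The distortion measure $\rho$ is a bounded, nonnegative, measurable function on $\mathcal X\times\widehat{\mathcal X}$. After rescaling, we assume throughout that
$$0\le\rho\le1 .$$
We write $\log$ for the binary logarithm, $\ln$ for the natural one, $\mathrm{KL}$ for relative entropy in bits, and $d_V(P,Q)=\sup_B|P(B)-Q(B)|$ for the variational distance.

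A *codebook* is a finite set $\Gamma\subseteq\widehat{\mathcal X}^n$. Put
$$\rho_n(x^n,y^n)=\frac1n\sum_{i=1}^n\rho(x_i,y_i),\qquad \rho_n(x^n,\Gamma)=\min_{y^n\in\Gamma}\rho_n(x^n,y^n),$$
with the convention $\rho_n(x^n,\varnothing)=1$. Changing one letter of $x^n$ moves each term of the minimum by at most $1/n$. Therefore
$$|\rho_n(x^n,\Gamma)-\rho_n(z^n,\Gamma)|\le\frac1n\quad\text{if $x^n$ and $z^n$ differ in one letter.}\tag{1}$$

For a source with marginal $P$, nearest-neighbor encoding with $\Gamma$ has average distortion $D_P(\Gamma)=\int\rho_n(x^n,\Gamma)\,dP^n$. The *$n$th-order operational DRF* and the *Shannon DRF* are
$$\widehat D^n_P(R)=\inf_{1\le|\Gamma|\le2^{nR}}D_P(\Gamma),\qquad D_P(R)=\inf_{\mu:\,I(\mu)\le R}\mathbb E_\mu\rho .$$
Here $\mu$ ranges over the joint input–output laws of test channels with input $P$. Its mutual information is $I(\mu)=\mathrm{KL}(\mu\|P\times Q)$, where $Q$ is the output law. When $P=P_\theta$ belongs to a class $\{P_\theta:\theta\in\Theta\}$, we use the subscript $\theta$.

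We work with the codes of [3]. A *two-stage $(n,n)$-block code* $C^{n,n}$ with second-stage rate $R$ consists of

- a first-stage encoder $\tilde f:\mathcal X^n\to\tilde{\mathcal S}$, where $\tilde{\mathcal S}$ is a set of binary strings of equal length;
- a parameter decoder $\tilde\psi:\tilde{\mathcal S}\to\Theta$;
- for each $s\in\tilde{\mathcal S}$, a nonempty codebook $\Gamma_s$, listed as $\lfloor2^{nR}\rfloor$ words with repetitions allowed.

Let $X^n$ be the current block and $Z^n$ the preceding one. The encoder sends the header $s=\tilde f(Z^n)$, followed by the index of the first word of $\Gamma_s$ nearest to $X^n$. The decoder outputs that word and the estimate $\tilde\psi(s)$. Since $X^n$ and $Z^n$ are independent, the rate and the distortion are
$$R(C^{n,n})=\frac1n\log\big(|\tilde{\mathcal S}|\,\lfloor2^{nR}\rfloor\big),\qquad D_\theta(C^{n,n})=\mathbb E_\theta\Big[D_\theta\big(\Gamma_{\tilde f(Z^n)}\big)\Big].\tag{2}$$
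The *distortion redundancy* is $\delta_\theta(C^{n,n})=D_\theta(C^{n,n})-D_\theta(R)$. It is nonnegative by (2) and the converse to the source coding theorem. A sequence of codes with rates tending to $R$ is *weakly minimax universal* if $\delta_\theta\to0$ for each $\theta$, and *strongly minimax universal* if this convergence is uniform in $\theta$.

## III. Two-stage joint coding and identification

We first state the bound for a known source. It is proved in Appendix B.

**Proposition 1.** *For every distribution $P$ on $\mathcal X$, every $R>0$ and every $n\ge2$,*
$$\widehat D^n_P(R)-D_P(R)\le\gamma_n:=\sqrt{\frac{2\ln n}{n}}+\frac{\log(2n)}{nR}+\frac3n .$$

*Remark 1.* The bound does not depend on $P$. It requires neither that the infimum defining $D_P(R)$ be attained nor that $D_P(R)$ be positive.

**Theorem 1.** *Let $\{P_\theta:\theta\in\Theta\}$ be distributions on $\mathcal X$ with densities $p_\theta$, and suppose that:*

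1. *the parameter set $\Theta\subset\mathbb R^k$ is bounded;*
2. *for some $r,m>0$, we have $d_V(P_\theta,P_\eta)\le m\|\theta-\eta\|$ whenever $\theta,\eta\in\Theta$ and $\|\theta-\eta\|<r$.*

*Then for every bounded distortion measure and every $R>0$ there are two-stage codes $C^{n,n}$, with second-stage rate $R$, such that*
$$R(C^{n,n})=R+O\Big(\frac{\log n}{n}\Big)\tag{3}$$
*and, for every $\theta\in\Theta$,*
$$\delta_\theta(C^{n,n})=O\Big(\sqrt{\frac{\log n}{n}}\Big),\tag{4}$$
$$d_V\big(P_\theta,P_{\tilde\psi(\tilde f(X^n))}\big)=O\Big(\sqrt{\frac{\log n}{n}}\Big)\quad P_\theta\text{-a.s.}\tag{5}$$
*None of the three implied constants depends on $\theta$. In particular, the codes are strongly, hence weakly, minimax universal.*

As in [3], (5) means that, with probability one, the bound holds with a fixed constant for all sufficiently large $n$.

*Proof.* Fix $n\ge2$. We construct the code and then verify (3), (5) and (4).

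*The code.* Let $b=\max(m,1/r)$. Since $d_V\le1$, Condition 2 gives $d_V(P_\theta,P_\eta)\le b\|\theta-\eta\|$ for all $\theta,\eta\in\Theta$. Enclose $\Theta$ in a cube of side $J$, and cut the cube into $\lceil bJ\sqrt{kn}\,\rceil^k$ equal subcubes. Pick one point of $\Theta$ from each subcube that meets $\Theta$, and call the resulting set $\Theta_n$. Every $P_\theta$ is within variational distance $n^{-1/2}$ of some $P_\eta$ with $\eta\in\Theta_n$, and $N=|\Theta_n|$ satisfies
$$\log N\le\tfrac k2\log n+O(1).\tag{6}$$

Let $\mathcal A_n$ consist of the at most $N^2$ sets $\{p_\eta>p_\zeta\}$ with $\eta,\zeta\in\Theta_n$, and define the pseudometric
$$\Delta(P,Q)=\max_{A\in\mathcal A_n}|P(A)-Q(A)| .$$
Then $\Delta\le d_V$. Equality holds for $P_\eta,P_\zeta$ with $\eta,\zeta\in\Theta_n$, because the set $\{p_\eta>p_\zeta\}$ attains their variational distance.

Order $\Theta_n$ arbitrarily, and let $P_{Z^n}$ be the empirical distribution of $Z^n$. Let $\hat\theta=\hat\theta(Z^n)$ be the first minimizer of $\Delta(P_\eta,P_{Z^n})$ over $\eta\in\Theta_n$. The header $\tilde f(Z^n)$ is the index of $\hat\theta$, and $\tilde\psi$ maps this index back to $\hat\theta$. To each $\eta\in\Theta_n$ assign a nonempty codebook $\Gamma_\eta$ of at most $2^{nR}$ words with $D_\eta(\Gamma_\eta)\le\widehat D^n_\eta(R)+1/n$. Now (3) follows from (2) and (6).

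*Identification.* Fix $\theta\in\Theta$, and take $\eta\in\Theta_n$ with $d_V(P_\theta,P_\eta)\le n^{-1/2}$. The triangle inequality and the minimality of $\hat\theta$ give
$$\begin{aligned}
d_V(P_\theta,P_{\hat\theta})&\le n^{-1/2}+\Delta(P_\eta,P_{\hat\theta})\\
&\le n^{-1/2}+2\Delta(P_\eta,P_{Z^n})\\
&\le3n^{-1/2}+2\Delta(P_\theta,P_{Z^n}).
\end{aligned}$$
Apply Lemma A.1, with $c=1/n$, to $\pm P_{Z^n}(A)$ for each $A\in\mathcal A_n$. By the union bound, $\Delta(P_\theta,P_{Z^n})>t$ with probability at most $2N^2e^{-2nt^2}$. Taking $t=\sqrt{n^{-1}\ln(nN)}$, we obtain
$$\Pr\big\{d_V(P_\theta,P_{\hat\theta})>\beta_n\big\}\le\frac2{n^2},\qquad\beta_n:=\frac{3+2\sqrt{\ln(nN)}}{\sqrt n}.\tag{7}$$
By (6), $\beta_n=O(\sqrt{n^{-1}\log n})$. The bound (7) holds equally with $X^n$ in place of $Z^n$, so the Borel–Cantelli lemma proves (5).

*Distortion.* For each value of $\hat\theta$,
$$\begin{aligned}
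D_\theta(\Gamma_{\hat\theta})&\overset{\text{(a)}}\le D_{\hat\theta}(\Gamma_{\hat\theta})+d_V(P_\theta,P_{\hat\theta})\\
&\overset{\text{(b)}}\le\widehat D^n_{\hat\theta}(R)+\tfrac1n+d_V(P_\theta,P_{\hat\theta})\\
&\overset{\text{(c)}}\le\widehat D^n_\theta(R)+\tfrac1n+2d_V(P_\theta,P_{\hat\theta}).
\end{aligned}$$
Steps (a) and (c) use Lemma C.1, and (b) is the choice of the codebooks. By (7), $\mathbb E_\theta\,d_V(P_\theta,P_{\hat\theta})\le\beta_n+2/n^2$. Averaging over $Z^n$ and using (2) and Proposition 1, we get
$$\delta_\theta(C^{n,n})\le\gamma_n+2\beta_n+\frac1n+\frac4{n^2}.\tag{8}$$
This proves (4). ∎

*Remark 2.* Theorem 1 contains Theorem 1 of [3], with the same code structure and the same header length $(k/2)\log n+O(1)$. That theorem has three further hypotheses:

- the sets $\{p_\theta>p_\eta\}$ form a VC class;
- $\rho$ is a power of a bounded metric;
- optimal $n$-block codes exist.

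It also allows the constant in (4) to depend on $\theta$.

*Remark 3.* The use of the preceding block, the cubic grid with the constant $b$, and the chain (a)–(c) follow [3]. The estimator and its analysis are those of Yatracos [10]; see also [4, Ch. 7].

## IV. Comparisons and extensions

### A. Comparison with the earlier proofs

The table lists what each step relies on.

| Step | Proof in [3] | Present proof |
|---|---|---|
| Estimation | Devroye–Lugosi bound, VC inequalities, Sauer's lemma, quantization of the estimate | Lemma A.1 and a union bound, as in [9], [10] |
| Mismatch | Tensorization of the Wasserstein distance, Minkowski's inequality, optimal coupling | Property (1) |
| Convergence to the DRF | Existence and exponential form of an optimal test channel, the random coding bound, two tail estimates, Taylor expansion of the DRF | One use each of Lemmas A.1 and A.2 |

The main saving is in the last row, which a change of estimator does not affect. The random coding bound calls for a tail estimate on the information density, and this density can be unbounded even when $\rho$ is bounded. Csiszár's representation is used in [3] to bound it for the optimal channel. That bound involves the slope of the DRF, which is how $\theta$ enters the constant.

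In Appendix B the information density appears only through its mean, and concentration is applied only to distortions, which are bounded by assumption. Any nearly optimal test channel therefore suffices.

### B. Comparison with sharper bounds for a known source

Yang and Zhang [15] obtained redundancy of order $n^{-1}\log n$ for abstract alphabets, under regularity conditions and by a much finer analysis. For variable-length codes, the strong functional representation lemma of Li and El Gamal [16] gives rate redundancy of that order, and Fan [17] has determined exact coefficients under regularity conditions. Proposition 1 has a slower rate than these results. It holds at fixed rate for every source, which is what Theorem 1 requires.

### C. Extension to classes with polynomial covering numbers

Conditions 1 and 2 were used only to produce $\Theta_n$. The bounds (7) and (8) hold for any class of densities that contains an $n^{-1/2}$-net of size $N$ in variational distance. Thus (3)–(5) hold whenever $N$ grows polynomially in $n$. This includes Hölder parametrizations over bounded sets. It also includes the curved families of [3, Section IV-C], for which one takes the union of the nets of the finitely many charts.

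## V. Examples

### A. Mixture classes

Let $p_\theta=\sum_{i=1}^k\theta_iq_i$, where $q_1,\dots,q_k$ are fixed densities and $\theta$ lies in the probability simplex. As noted in [3],
$$d_V(P_\theta,P_\eta)\le\tfrac12\sum_i|\theta_i-\eta_i|\le\tfrac12\sqrt k\,\|\theta-\eta\| .$$
Theorem 1 applies with no further verification.

### B. A family of infinite VC dimension

Let $\mathcal X=[0,1)$, and let $h_j(x)$ be $1$ or $-1$ according as the $j$th binary digit of $x$ is $1$ or $0$. Take $\Theta=\{0\}\cup\{2^{-j}:j\ge1\}$, with $p_0=1$ and $p_{2^{-j}}=1+2^{-j}h_j$. For distinct $\theta,\eta\in\Theta$,
$$d_V(P_\theta,P_\eta)\le\tfrac12(\theta+\eta)\le\tfrac32|\theta-\eta|,$$
so Theorem 1 applies.

The VC hypothesis of [3] fails for this family. Given $\ell$, list the subsets of $\{1,\dots,\ell\}$ as $S_1,\dots,S_{2^\ell}$. Choose $x_i$ whose $j$th digit, for $j\le2^\ell$, is $1$ exactly when $i\in S_j$. The sets $\{p_{2^{-j}}>p_0\}=\{h_j=1\}$ then shatter $x_1,\dots,x_\ell$.

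## VI. Summary and discussion

We have proved Raginsky's theorem with fewer hypotheses and with the explicit uniform bounds (7) and (8). On the coding side, everything rests on the fact that the distortion of a codebook depends little on any one source letter. This gives the mismatch bound directly. Combined with data processing, it also shows that greedy selection approaches the DRF before exhausting the rate.

We have not tried to improve the orders of convergence in [3], and the greedy selection is an existence argument with no claim to computational efficiency. It would be interesting to know whether it extends to the mixing sources of [8], where a substitute for Lemma A.1 would be needed.

## Appendix A. Standard inequalities

**Lemma A.1** (bounded differences inequality [18]). *Let $U_1,\dots,U_n$ be independent. Let $g$ be a measurable real function that changes by at most $c$ when any one of its $n$ arguments is changed. Then for $t>0$,*
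$$\Pr\{g(U^n)\le\mathbb E\,g(U^n)-t\}\le e^{-2t^2/(nc^2)} .$$

We also use three textbook properties of relative entropy [19]: it is convex, it is additive over products, and it does not increase under measurable maps. The last has the following familiar consequence.

**Lemma A.2** (change of measure). *For probability measures $\mu,\nu$ and an event $A$ with $\mu(A)>0$,*
$$\mu(A)\log\frac1{\nu(A)}\le\mathrm{KL}(\mu\|\nu)+1 .$$

*Proof.* Put $u=\mu(A)$ and $v=\nu(A)$. Mapping by the indicator of $A$ gives
$$\mathrm{KL}(\mu\|\nu)\ge u\log\frac uv+(1-u)\log\frac{1-u}{1-v}\ge u\log\frac1v-1,$$
since the binary entropy of $u$ is at most one bit. ∎

## Appendix B. Proof of Proposition 1

Write $\gamma_n=\epsilon+\alpha+2/n$, where
$$\epsilon=\sqrt{\frac{2\ln n}n},\qquad\alpha=\frac1n+\frac{\log(2n)}{nR}.$$
We may assume that $D_P(R)+\gamma_n<1$, since otherwise any single codeword suffices. In particular, $\alpha<1$.

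Choose a test channel whose joint law $\mu_0$ satisfies $I(\mu_0)\le R$ and $\mathbb E_{\mu_0}\rho\le D_P(R)+1/n$. Let $Q$ be its output law, and let $\nu=P\times Q$. To gain a little room in the rate, put $\mu=(1-\alpha)\mu_0+\alpha\nu$. This law has first marginal $P$, and
$$\mathbb E_\mu\rho\le D_P(R)+\frac1n+\alpha .\tag{B.1}$$
By additivity and convexity of relative entropy,
$$\mathrm{KL}(\mu^n\|\nu^n)\le n(1-\alpha)R=(n-1)R-\log n-1 .\tag{B.2}$$

**Claim.** *If a codebook $\Gamma$, possibly empty, has $D_P(\Gamma)>D_P(R)+\gamma_n$, then some word $y^n$ satisfies*
$$D_P(\Gamma\cup\{y^n\})\le D_P(\Gamma)-2^{-nR}.$$

To prove the claim, consider the gain of $y^n$ over $\Gamma$ and the event that this gain is at least $1/n$:
$$G(x^n,y^n)=\rho_n(x^n,\Gamma)-\rho_n(x^n,y^n),\qquad A=\{G\ge1/n\}.$$
Under $\mu^n$, the mean of $G$ is $D_P(\Gamma)-\mathbb E_\mu\rho$, which exceeds $\epsilon+1/n$ by (B.1). By (1), changing one pair $(x_i,y_i)$ changes $G$ by at most $2/n$. The pairs are independent under $\mu^n$, so Lemma A.1 gives
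$$\mu^n(A)\ge1-e^{-n\epsilon^2/2}=1-\frac1n .$$
Lemma A.2 and (B.2) now yield
$$\log\frac1{\nu^n(A)}\le\frac{(n-1)R-\log n}{1-1/n}\le nR-\log n ,$$
that is, $(P^n\times Q^n)(A)\ge n2^{-nR}$. By Fubini's theorem, some $y^n$ satisfies
$$P^n\{x^n:G(x^n,y^n)\ge1/n\}\ge n2^{-nR}.$$
Adding this word to $\Gamma$ lowers $\rho_n(x^n,\Gamma)$ by at least $1/n$ on the displayed set and raises it nowhere. The claim follows.

Now start from the empty codebook, whose distortion is $1$, and add words for as long as the claim applies. After $j$ additions,
$$0\le D_P(\Gamma)\le1-j2^{-nR},$$
so the process stops after at most $2^{nR}$ additions. It makes at least one, because $D_P(R)+\gamma_n<1$. The final codebook therefore satisfies $1\le|\Gamma|\le2^{nR}$ and $D_P(\Gamma)\le D_P(R)+\gamma_n$. ∎

## Appendix C. Codebook mismatch lemma

The following is a variational-distance form of the mismatch bound of [5]. It needs no metric structure.

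**Lemma C.1.** *For all distributions $P,P'$ on $\mathcal X$, every codebook $\Gamma$ and every $R>0$,*
$$|D_P(\Gamma)-D_{P'}(\Gamma)|\le d_V(P,P'),\qquad|\widehat D^n_P(R)-\widehat D^n_{P'}(R)|\le d_V(P,P').$$

*Proof.* If a measurable function $g$ on $\mathcal X$ takes values in an interval $[a,a+1/n]$, then
$$|\mathbb E_Pg-\mathbb E_{P'}g|\le\int_a^{a+1/n}|P(g>t)-P'(g>t)|\,dt\le\frac{d_V(P,P')}n .$$
By (1), this applies to $\rho_n(x^n,\Gamma)$ as a function of any one letter, with the others held fixed. Replace $P$ by $P'$ in one coordinate at a time. Each of the $n$ replacements changes the expectation by at most $d_V(P,P')/n$, which gives the first inequality. The second follows by taking infima over $\Gamma$. ∎

## References

[1] J. Rissanen, "Universal coding, information, prediction, and estimation," *IEEE Trans. Inform. Theory*, vol. 30, 1984.

[2] P. A. Chou, M. Effros and R. M. Gray, "A vector quantization approach to universal noiseless coding and quantization," *IEEE Trans. Inform. Theory*, vol. 42, 1996.

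[3] M. Raginsky, "Joint fixed-rate universal lossy coding and identification of continuous-alphabet memoryless sources," *IEEE Trans. Inform. Theory*, vol. 54, 2008; arXiv:cs/0512015.

[4] L. Devroye and G. Lugosi, *Combinatorial Methods in Density Estimation*. Springer, 2001.

[5] R. M. Gray, D. L. Neuhoff and P. C. Shields, "A generalization of Ornstein's $\bar d$ distance with applications to information theory," *Ann. Probab.*, vol. 3, 1975.

[6] T. Linder, G. Lugosi and K. Zeger, "Fixed-rate universal lossy source coding and rates of convergence for memoryless sources," *IEEE Trans. Inform. Theory*, vol. 41, 1995.

[7] I. Csiszár, "On an extremum problem of information theory," *Studia Sci. Math. Hungar.*, vol. 9, 1974.

[8] M. Raginsky, "Joint universal lossy coding and identification of stationary mixing sources with general alphabets," arXiv:0901.1904, 2009.

[9] J. F. Silva and M. S. Derpich, "Fixed-rate universal lossy source coding and model identification: Connection with zero-rate density estimation and the skeleton estimator," *Entropy*, vol. 20, 2018. (Our account of this paper is from memory; no proof above depends on it.)

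[10] Y. G. Yatracos, "Rates of convergence of minimum distance estimators and Kolmogorov's entropy," *Ann. Statist.*, vol. 13, 1985.

[11] A. Feinstein, "A new basic theorem of information theory," *IRE Trans. Inform. Theory*, vol. 4, 1954.

[12] L. Lovász, "On the ratio of optimal integral and fractional covers," *Discrete Math.*, vol. 13, 1975.

[13] R. Ahlswede, P. Gács and J. Körner, "Bounds on conditional probabilities with applications in multi-user communication," *Z. Wahrsch. Verw. Gebiete*, vol. 34, 1976.

[14] M. J. Wainwright and E. Martinian, "Low-density graph codes that are optimal for source/channel coding and binning," arXiv:0704.1818, 2007.

[15] E.-H. Yang and Z. Zhang, "On the redundancy of lossy source coding with abstract alphabets," *IEEE Trans. Inform. Theory*, vol. 45, 1999.

[16] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," arXiv:1701.02827, 2017.

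[17] Y. Fan, "Exact redundancy under average and almost-sure distortion constraints," arXiv:2611.19729, 2026.

[18] C. McDiarmid, "On the method of bounded differences," in *Surveys in Combinatorics, 1989*. Cambridge Univ. Press, 1989.

[19] Y. Polyanskiy and Y. Wu, *Information Theory: From Coding to Learning*. Cambridge Univ. Press, 2025.
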